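\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\se}{\subseteq}
\newcommand{\bwe}{\bigwedge\nolimits}
\newcommand{\bve}{\bigvee\nolimits}
\newcommand{\up}{{\uparrow}}
\newcommand{\op}{\mathfrak{o}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\So}{\mathsf{S}_{\op}}
\newcommand{\Sc}{\mathsf{S}_{\cl}}
\newcommand{\fe}{\mathsf{Filt}_{\mathcal{E}}}
\newcommand{\fse}{\mathsf{Filt}_{\mathcal{SE}}}
\newcommand{\Om}{\Omega}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\rpt}{\mathsf{pt}_R}
\newcommand{\Raney}{\mathbf{Raney}}
\newcommand{\Top}{\mathbf{Top}}

\title{Raney extensions: a short proof of the bounds and the duality
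based on preserved meets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main results of Suarez on Raney extensions
$(L,C)$ of a frame $L$. These are the dual adjunction with topological spaces
which fixes all $T_0$ spaces, the identification of the Raney extensions of
$L$ with the interval between $\Sc(L)^{op}$ and $\So(L)$, and that of their
spectra with the interval between $\pt_D(L)$ and $\pt(L)$. The known proof of
the two interval theorems represents $C$ inside the frame of filters of $L$,
and relies on the theory of polarities and on several structure theorems for
exact and strongly exact filters. We replace all of this with one elementary
lemma: a lattice map from $L$ to a coframe extends to $C$ precisely when it
preserves the meets that $L\se C$ preserves. The criterion for lifting frame
maps follows from the same lemma. Only textbook facts on frames are assumed.
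\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we simplify the foundations of the theory of \emph{Raney
extensions}. Suarez introduced these in \cite{suarez} to make the duality of
Bezhanishvili and Harding \cite{BH} for $T_0$ spaces pointfree. A Raney
extension places a frame $L$ inside a coframe $C$ in the way that the open
sets $\Om(X)$ of a space lie inside its saturated sets $\U(X)$. No single
statement of \cite{suarez} is labelled as the main theorem. We take it to
consist of the three results with which its abstract begins, each in the
strongest form proved there.
\begin{itemize}
\item \emph{The bounds} (\cite[Theorem 3.9]{suarez}; Theorems \ref{t:bounds}
and \ref{t:interval} below). The Raney extensions of $L$ form an interval of
subcolocales. Its ends are $\Sc(L)^{op}$, given by the joins of closed
sublocales, and $\So(L)$, given by the fitted sublocales.
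\item \emph{The duality} (\cite[Theorem 4.8]{suarez}; Theorem \ref{t:duality}
below). The assignment $X\mapsto(\Om(X),\U(X))$ is part of an idempotent dual
adjunction, whose fixed spaces are the $T_0$ spaces.
\item \emph{The spectra} (\cite[Lemma 4.13 and Theorem 4.19]{suarez}; Theorem
\ref{t:spectra} below). The two ends have as spectra the $T_D$ spectrum
$\pt_D(L)$ and the usual spectrum $\pt(L)$. The spectra of Raney extensions of
$L$ are exactly the spaces in between.
\end{itemize}

\medskip

In Section \ref{s:raney} we prove the bounds. The argument in \cite{suarez}
first represents $C$ by a sublocale of the frame of filters of $L$, and
develops density and compactness in order to apply the existence and
uniqueness theorem for polarities \cite{GH}. It then takes from \cite{JS} the
sublocale inclusions between various classes of filters, and a description of
exact filters by Heyting implications. Finally, it reaches $\So(L)$ and
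$\Sc(L)$ through the isomorphism theorems of \cite{MPS} and \cite{BMP}. The
later accounts known to us rest on this representation: \cite{biframes} quotes
it, and \cite{PS} adopts it as the definition. We use none of these results.
Instead, we compare extensions by the meets of $L$ that they preserve. The
extension $\So(L)$ preserves just the strongly exact meets, $\Sc(L)^{op}$
preserves all the exact ones, and for any Raney extension
\[
\text{strongly exact}\ \Longrightarrow\ \text{preserved by }L\se C\
\Longrightarrow\ \text{exact}.
\]
The first implication is an axiom and the second is the coframe law. Lemma
\ref{l:extension} turns them into coframe surjections
$\So(L)\to C\to\Sc(L)^{op}$. Filters enter only afterwards, to recover the
wording of \cite{suarez}, and the two isomorphism theorems are obtained along
the way.

\medskip

The principle behind Lemma \ref{l:extension} is classical. In dual form, it
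says that a frame is presented by a base together with the covers induced on
it (compare \cite[II.2.11]{johnstone}). Frames with a prescribed base are
studied in \cite{BP} and \cite{BDRW}, and the least one goes back to
\cite{BL}. The closest precedent is the work of Arrieta and Suarez \cite{AS},
who treat the lifting of maps to $\Sc$, to $\So$, and to Bruns--Lakser
completions as a question of well-definedness, answered by preservation of
meets. The step of joining a family with a fixed element, which drives the
lemma, is also familiar from the literature on exact filters
\cite{BMP,MPS,AS}. Our contribution is to apply this principle to an arbitrary
extension at the outset, which makes the representation theory unnecessary.

\medskip

In Section \ref{s:duality} we prove the duality and compute the spectra. We
view points as morphisms into the two-element extension, so that the
adjunction amounts to exchanging the arguments of a function of two variables.
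This is the usual method of dualizing objects \cite{PT}. Prezado and Suarez
\cite{PS} apply it to Raney extensions within a general categorical framework;
here it is carried out directly from the definition. The spectra then come
from Lemma \ref{l:extension} for two-valued maps, and each intermediate
spectrum is realized inside a product of two coframes.

\medskip

In Section \ref{s:maps}, lastly, we read off from the same lemma the criterion
of \cite[Theorem 6.1 and Proposition 6.6]{suarez} for lifting frame maps. The
applications in \cite{suarez} to separation axioms, free objects, and
reflections are not revisited.

\section{Background}

Lattices are bounded, and sublattices and lattice maps respect $0$ and $1$.
Coframe maps preserve all meets and finite joins, and $f^*$ is the left
adjoint of a coframe map $f$. For subsets $A$ and $B$ of a lattice we put
$A\vee B=\{a\vee b:a\in A,\ b\in B\}$ and $A\vee b=A\vee\{b\}$. In a coframe,
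two applications of the distributive law give
\begin{equation}\label{e:distr}
\bigl(\bwe A\bigr)\vee\bigl(\bwe B\bigr)=\bwe(A\vee B).
\end{equation}
Hence the closure under meets of a sublattice of a coframe is a subcoframe.

\subsection{Sublocales}

A \emph{sublocale} of a frame $L$ is a subset closed under all meets and under
$a\to(-)$ for every $a\in L$. A \emph{subcolocale} of a coframe $K$ is a
sublocale of $K^{op}$. The following standard facts can be found in
\cite[Chapter III]{PP}, the third in dual form.

\begin{proposition}\label{p:textbook}
Let $L$ be a frame and $K$ a coframe.
\begin{enumerate}
\item The sublocales of $L$ form a coframe $\Ss(L)$. Meets are intersections,
and the join of a family consists of the meets of subsets of its union.
\item The open sublocales $\op(a)=\{y\in L:a\to y=y\}$ and the closed
sublocales $\cl(a)=\up a$ give injective lattice maps $\op:L\to\Ss(L)$ and
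$\cl:L\to\Ss(L)^{op}$.
\item The subcolocales of $K$ are the sets $\pi^*[C]\cong C$, for coframe
surjections $\pi:K\to C$. For another such surjection $\rho:K\to D$, we have
$\rho^*[D]\se\pi^*[C]$ if and only if $\rho$ factors through $\pi$ by a
coframe map.
\end{enumerate}
\end{proposition}

We write $\So(L)$ for the intersections of open sublocales, also called
\emph{fitted} sublocales, and $\Sc(L)$ for the joins of closed sublocales.
Both are ordered by inclusion.

\subsection{Exact and strongly exact meets}

For a subset $A$ of a frame $L$, the undecorated symbol $\bwe A$ always means
the meet in $L$. We call $A$, or its meet,
\begin{itemize}
\item \emph{exact} if $\bwe(A\vee b)=(\bwe A)\vee b$ for all $b\in L$;
\item \emph{strongly exact} if $(\bwe A)\to y=y$ whenever $a\to y=y$ for all
$a\in A$.
\end{itemize}
The filters closed under exact meets form the poset $\fe(L)$, and those closed
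under strongly exact meets form $\fse(L)$. The order is inclusion, and $L$
itself counts as a filter.

\subsection{Primes and saturated sets}

An element $p\neq1$ of a frame $L$ is \emph{prime} if $a\wedge b\leq p$ forces
$a\leq p$ or $b\leq p$. The frame maps $L\to 2=\{0,1\}$ are the maps $\chi_p$
for $p$ prime, where $\chi_p(a)=0$ if and only if $a\leq p$. The primes form
the space $\pt(L)$, with open sets $\{p:a\nleq p\}$ for $a\in L$. A prime $p$
is \emph{covered} if $p=\bwe A$ forces $p\in A$. The subspace $\pt_D(L)$ of
covered primes is the $T_D$ spectrum of Banaschewski and Pultr \cite{BaP}.

A subset of a space $X$ is \emph{saturated} if it is an intersection of open
sets, or equivalently an upset of the specialization preorder. The collection
$\U(X)$ of saturated sets is closed under all unions and intersections, so it
is a coframe.

\section{Raney extensions}\label{s:raney}

By a \emph{coframe extension} of a frame $L$ we mean a coframe $C$ which has
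$L$ as a sublattice, and in which every element is a meet $\bwe^C A$ for some
$A\se L$. We freely identify $L$ with its image under an injective lattice
map. The inclusion $L\se C$ automatically preserves all joins: any element of
$L$ above $\bve^C A$ is above the join of $A$ in $L$, and $\bve^C A$ is the
meet of such elements.

We call $A\se L$ \emph{$C$-exact} if $\bwe^C A\in L$, or equivalently if
$\bwe^C A=\bwe A$. In these terms, a \emph{Raney extension} in the sense of
\cite{suarez} is a pair $(L,C)$ where $C$ is a coframe extension of $L$ and
every strongly exact set is $C$-exact. A \emph{morphism} $(L,C)\to(M,D)$ is a
coframe map $C\to D$ which restricts to a frame map $L\to M$. This defines the
category $\Raney$.

\begin{lemma}\label{l:join}
Let $C$ be a coframe extension of $L$, and let $A\se L$.
\begin{enumerate}
\item If $\bwe^C A\leq b$ with $b\in L$, then $A\vee b$ is $C$-exact and has
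meet $b$.
\item If $A$ is $C$-exact, then it is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $b\in L$ we have $\bwe^C(A\vee b)=(\bwe^C A)\vee b$. The right-hand
side is $b$ in the first case and $(\bwe A)\vee b$ in the second. In both
cases it lies in $L$, so it is also the meet of $A\vee b$ in $L$.
\end{proof}

\begin{lemma}\label{l:extension}
Let $C$ be a coframe extension of $L$, and let $h:L\to D$ be a lattice map to
a coframe. Then $h$ extends to a coframe map $C\to D$ if and only if
$h(\bwe A)=\bwe^D h[A]$ for every $C$-exact $A$. The extension is unique.
\end{lemma}
\begin{proof}
An extension must be given by
\[
\overline h\bigl(\bwe^C A\bigr)=\bwe^D h[A]\qquad(A\se L),
\]
which proves uniqueness and necessity. Assume the condition. If
$\bwe^C A\leq b$ with $b\in L$, then Lemma \ref{l:join}(1) gives
\[
\bwe^D h[A]\leq\bwe^D h[A\vee b]=h(b).
\]
So $\bwe^C A\leq\bwe^C B$ implies $\bwe^D h[A]\leq\bwe^D h[B]$, and
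$\overline h$ is well defined. Taking singletons for $A$ shows that it extends
$h$, and so preserves $0$. Taking unions shows that it preserves all meets. It
preserves binary joins by \eqref{e:distr}, since $h[A\vee B]=h[A]\vee h[B]$.
\end{proof}

For coframe extensions $C$ and $D$ of $L$, we write $C\preceq D$ if the
identity of $L$ extends to a coframe map $\pi:D\to C$. Such a map is onto, so
$\pi^*$ embeds $C$ as a subcolocale of $D$. It is also unique, so
$C\preceq D\preceq C$ means that $C$ and $D$ are isomorphic over $L$. Lemma
\ref{l:extension}, applied to the inclusion $L\se C$, says that
\begin{equation}\label{e:order}
C\preceq D\quad\text{if and only if}\quad
\text{every $D$-exact set is $C$-exact.}
\end{equation}

\subsection{The largest and the smallest Raney extension}

We now find the meets preserved by $\So(L)$ and by $\Sc(L)^{op}$. The answers
are known from \cite{BPP}, and $\Sc(L)$ was shown to be a frame in \cite{PPT}.
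We include the proofs to keep the argument self-contained.

\begin{lemma}\label{l:ends}
Let $L$ be a frame.
\begin{enumerate}
\item The map $\op:L\to\So(L)$ is a coframe extension, and the $\So(L)$-exact
sets are the strongly exact sets.
\item The map $\cl:L\to\Sc(L)^{op}$ is a coframe extension, and the
$\Sc(L)^{op}$-exact sets are the exact sets.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, $\So(L)$ is the closure under meets of the sublattice
$\op[L]$ of the coframe $\Ss(L)$. The definition of strong exactness reads
$\bigcap_{a\in A}\op(a)\se\op(\bwe A)$, and the other inclusion always holds.

For the second, put $J(A)=\bve_{a\in A}\cl(a)$. By Proposition
\ref{p:textbook}(1), $y\in J(A)$ means that $y$ is a meet of elements each of
which lies above some $a\in A$, and hence above $a\vee y$. So
\begin{equation}\label{e:J}
J(A)=\{y\in L:y=\bwe(A\vee y)\}.
\end{equation}
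By Proposition \ref{p:textbook}(2), $L$ is a meet-generating sublattice of the
complete lattice $\Sc(L)^{op}$. We check the frame law in $\Sc(L)$, writing
$\sqcap$ for its binary meet. Let $S,T_i\in\Sc(L)$, and let $B$ be the set of
those $b$ with $\cl(b)\se T_i$ for some $i$. Suppose that
$\cl(x)\se S\sqcap\bve_iT_i$. Then each $y\geq x$ lies in $J(B)$, so
$y=\bwe(B\vee y)$. For $b\in B$, the sublocale $\cl(b\vee y)$ is contained in
$S$ and in some $T_i$, so $b\vee y\in S\sqcap T_i$. Therefore
$\cl(x)\se\bve_i(S\sqcap T_i)$. As $S\sqcap\bve_iT_i$ is the join of these
$\cl(x)$, the frame law holds.

If $A$ is exact, \eqref{e:J} becomes $J(A)=\cl(\bwe A)$, so $A$ is
$\Sc(L)^{op}$-exact. The converse is Lemma \ref{l:join}(2).
\end{proof}

\begin{theorem}\label{t:bounds}
Every coframe extension $C$ of a frame $L$ satisfies $\Sc(L)^{op}\preceq C$,
and $(L,C)$ is a Raney extension if and only if $C\preceq\So(L)$. In
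particular, $(L,\Sc(L)^{op})$ and $(L,\So(L))$ are Raney extensions, and every
Raney extension $(L,C)$ comes with subcolocale embeddings
\[
\Sc(L)^{op}\hookrightarrow C\hookrightarrow\So(L).
\]
\end{theorem}
\begin{proof}
We use \eqref{e:order} and Lemma \ref{l:ends}. The relation
$\Sc(L)^{op}\preceq C$ says that $C$-exact sets are exact, which is Lemma
\ref{l:join}(2). The relation $C\preceq\So(L)$ says that strongly exact sets
are $C$-exact, which is the definition of a Raney extension. The rest follows,
since $\Sc(L)^{op}\preceq\So(L)\preceq\So(L)$.
\end{proof}

\subsection{The interval of Raney extensions}

In \cite{suarez} the interval is described by filters, so we supply the
translation. For a coframe extension $C$ of $L$, put
$\up^Lc=\{a\in L:c\leq a\}$ and $C^*=\{\up^Lc:c\in C\}$. As $L$ meet-generates
$C$, the map $\up^L:C^{op}\to C^*$ is an order isomorphism.

\begin{lemma}\label{l:filters}
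The members of $C^*$ are the filters of $L$ closed under meets of $C$-exact
sets. In particular, $\up^L$ gives isomorphisms $\So(L)^{op}\cong\fse(L)$ and
$\Sc(L)\cong\fe(L)$.
\end{lemma}
\begin{proof}
Clearly each $\up^Lc$ is such a filter. Conversely, let $F$ be such a filter
and put $c=\bwe^CF$, so that $F\se\up^Lc$. If $b\in\up^Lc$, then by Lemma
\ref{l:join}(1) the subset $F\vee b$ of $F$ is $C$-exact with meet $b$. Hence
$b\in F$. The last claim follows by Lemma \ref{l:ends}.
\end{proof}

These two isomorphisms are the theorems of \cite{MPS} and \cite{BMP} mentioned
in the introduction.

\begin{theorem}\label{t:interval}
The assignment $C\mapsto C^*$ is an order isomorphism from the Raney
extensions of $L$, taken up to isomorphism over $L$, onto the interval
$[\fe(L),\fse(L)]$ of sublocales of $\fse(L)$.
\end{theorem}
\begin{proof}
Let $\rho:\So(L)\to\Sc(L)^{op}$ be the coframe map fixing $L$. By Theorem
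\ref{t:bounds}, each Raney extension $(L,C)$ has a unique coframe surjection
$\pi:\So(L)\to C$ fixing $L$, and $\rho$ factors through it. Conversely, let
$\pi:\So(L)\to C$ be any coframe surjection through which $\rho$ factors. Then
$\pi$ is injective on $L$, because $\rho$ is. So it makes $C$ a coframe
extension of $L$ with $C\preceq\So(L)$, that is, a Raney extension.
Factorization between these surjections is the relation $\preceq$. By
Proposition \ref{p:textbook}(3), then, $C\mapsto\pi^*[C]$ is an order
isomorphism onto the subcolocales of $\So(L)$ which contain the image of
$\rho^*$.

For $a\in L$ we have $\pi^*(c)\leq a$ if and only if $c\leq\pi(a)=a$, so
$\up^L\pi^*(c)=\up^Lc$. Hence the isomorphism $\So(L)^{op}\cong\fse(L)$ of
Lemma \ref{l:filters} carries $\pi^*[C]$ to $C^*$, and the image of $\rho^*$
to $\fe(L)$.
\end{proof}

\section{Topological duality}\label{s:duality}

We say that a prime $p$ of $L$ \emph{respects} a set $A\se L$ if $\chi_p$
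preserves its meet, that is, if $\bwe A\leq p$ implies $a\leq p$ for some
$a\in A$. The topological half of the next lemma is due to \cite{BPP}.

\begin{lemma}\label{l:se}
Every prime respects every strongly exact set. Consequently,
$\Om_R(X)=(\Om(X),\U(X))$ is a Raney extension for every space $X$.
\end{lemma}
\begin{proof}
If $a\nleq p$, then $a\wedge(a\to p)\leq p$ gives $a\to p=p$. If this holds
for all members of a strongly exact set $A$, then $(\bwe A)\to p=p\neq1$, so
$\bwe A\nleq p$. For the primes $X\setminus\overline{\{x\}}$ of $\Om(X)$, this
says that $\bigcap A\se\bwe A$. So strongly exact sets of opens are
$\U(X)$-exact.
\end{proof}

Taking preimages makes $\Om_R$ a functor $\Top\to\Raney^{op}$. In the other
direction, the \emph{spectrum} $\rpt(L,C)$ is the set of completely join-prime
elements of $C$. The map $\varphi(c)=\{x\in\rpt(L,C):x\leq c\}$ sends all
joins to unions and all meets to intersections, and the topology of the
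spectrum is $\varphi[L]$. For $x\in C$, define $h_x:C\to2$ by $h_x(c)=1$ if
and only if $x\leq c$.

\begin{lemma}\label{l:points}
The map $x\mapsto h_x$ is a bijection from $\rpt(L,C)$ onto the set of
morphisms $(L,C)\to(2,2)$.
\end{lemma}
\begin{proof}
Each meet-preserving map $C\to2$ is $h_x$ for a unique $x$, and it preserves
all joins exactly when $x$ is completely join-prime. So we need only show that
a morphism $h:(L,C)\to(2,2)$ preserves all joins of $C$. Write $h|_L=\chi_p$.
If $h(\bwe^CA)=0$ with $A\se L$, then $h(a)=0$ for some $a\in A$, so
$\bwe^CA\leq a\leq p$. Thus $h^{-1}(0)=\{c\in C:c\leq p\}$, which is closed
under joins.
\end{proof}

We identify $x$ with $h_x$, so that $\varphi(c)=\{h:h(c)=1\}$. For a morphism
$f$ we put $\rpt(f)(h)=h\circ f$. The preimage of $\varphi(a)$ under this map
is $\varphi(f(a))$, so $\rpt$ is a functor $\Raney^{op}\to\Top$. It is the
functor of \cite{suarez}, because $h_x\circ f=h_{f^*(x)}$.

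\begin{theorem}\label{t:duality}
There is an idempotent adjunction
$\Om_R:\Top\rightleftarrows\Raney^{op}:\rpt$ with $\Om_R\dashv\rpt$. Its
fixpoints are the $T_0$ spaces on one side, and on the other the pairs $(L,C)$
in which the completely join-prime elements join-generate $C$.
\end{theorem}
\begin{proof}
Functions $g:C\to\mathcal P(X)$ correspond bijectively to functions
$k:X\to2^C$ by the rule
\[
x\in g(c)\quad\text{if and only if}\quad k(x)(c)=1.
\]
Unions and intersections are computed pointwise. So $g$ preserves all meets,
finite joins, and joins of subsets of $L$ exactly when every $k(x)$ does, that
is, when $k$ takes values in $\rpt(L,C)$. In that case
$g(a)=k^{-1}(\varphi(a))$, so $k$ is continuous if and only if
$g[L]\se\Om(X)$. The latter forces $g[C]\se\U(X)$, by meet-generation. We
obtain a bijection
\[
\Raney\bigl((L,C),\Om_R(X)\bigr)\cong\Top\bigl(X,\rpt(L,C)\bigr).
\]
It is natural: for a continuous map $u$ and a morphism $f$, the rule matches
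$\Om_R(u)\circ g\circ f$ with $\rpt(f)\circ k\circ u$.

The counit is $\varphi$. It maps $L$ onto the open sets of the spectrum, and
hence $C$ onto the saturated sets. So it is an isomorphism exactly when it is
injective. Since $c$ and $\bve^C\varphi(c)$ have the same image, this happens
exactly when $c=\bve^C\varphi(c)$ for all $c\in C$.

The unit is $x\mapsto\up x$. Every upset is a union of principal upsets, so
these are precisely the completely join-prime elements of $\U(X)$, and they
join-generate it. Thus the unit is onto, and the preimage of $\varphi(U)$
under it is $U$ for each open $U$. It is therefore a homeomorphism exactly
when it is injective, that is, when $X$ is $T_0$.

We have just seen that each $\Om_R(X)$ is a fixpoint. Each spectrum is $T_0$,
because an element of $C$ is determined by the elements of $L$ above it. Hence
the adjunction is idempotent.
\end{proof}

Restricting to fixpoints gives the dual equivalence between $T_0$ spaces and
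the pairs $(\Om(X),\U(X))$, which is Raney duality \cite{BH}.

\subsection{The spectra of the Raney extensions of a frame}

\begin{lemma}\label{l:spectrum}
Restricting morphisms $(L,C)\to(2,2)$ to $L$ identifies $\rpt(L,C)$ with the
subspace of $\pt(L)$ formed by the primes which respect every $C$-exact set.
\end{lemma}
\begin{proof}
By Lemma \ref{l:extension}, these are the primes $p$ for which $\chi_p$
extends to a coframe map $C\to2$, and the extension is unique. The open set
$\varphi(a)$ corresponds to the condition $a\nleq p$.
\end{proof}

The set $A_p$ below is taken from \cite[Lemma 4.11]{suarez}, where it serves
to detect covered primes. Since it distinguishes $p$ from all other primes, it
will also give the intermediate spectra.

\begin{lemma}\label{l:covered}
A covered prime respects every exact set. If a prime $p$ is not covered, then
$A_p=\{a\in L:p<a\}$ is exact, and $p$ is the one and only prime which fails
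to respect it.
\end{lemma}
\begin{proof}
If $A$ is exact and $\bwe A\leq p$, then $p=\bwe(A\vee p)$. When $p$ is
covered, this gives $p=a\vee p$ for some $a\in A$.

Suppose that $p$ is not covered. Then $\bwe A_p=p$, so $p$ does not respect
$A_p$. Any other prime either is not above $p$ or belongs to $A_p$, and in
both cases it respects $A_p$. For exactness, let $b\in L$. If $b\leq p$, then
$A_p\vee b=A_p$ has meet $p=p\vee b$. Otherwise $p\vee b\in A_p$, and so
$p\vee b$ is the least element of $A_p\vee b$.
\end{proof}

\begin{theorem}\label{t:spectra}
For every frame $L$, under the identification of Lemma \ref{l:spectrum},
\[
\rpt(L,\So(L))=\pt(L)\qquad\text{and}\qquad\rpt(L,\Sc(L)^{op})=\pt_D(L).
\]
A subspace $Y\se\pt(L)$ is the spectrum of a Raney extension of $L$ if and
only if it contains $\pt_D(L)$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:ends}, the two displayed spectra consist of the primes
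respecting all strongly exact sets and all exact sets, respectively. Lemmas
\ref{l:se} and \ref{l:covered} identify these. As $C$-exact sets are exact,
every spectrum contains $\pt_D(L)$.

Now let $\pt_D(L)\se Y\se\pt(L)$. Consider the injective lattice map
\[
L\to\Sc(L)^{op}\times\mathcal P(Y),\qquad
a\mapsto\bigl(\cl(a),\{q\in Y:a\nleq q\}\bigr),
\]
and let $C$ be the closure of its image under meets. This is a coframe
extension of $L$. Its meets are computed coordinatewise, so a set is $C$-exact
if and only if it is exact and respected by all members of $Y$. Strongly exact
sets have both properties, by Theorem \ref{t:bounds} and Lemma \ref{l:se}.
Hence $(L,C)$ is a Raney extension, and its spectrum contains $Y$. A prime
$p\notin Y$ is not covered, so by Lemma \ref{l:covered} the set $A_p$ is
$C$-exact and is not respected by $p$. Thus the spectrum is $Y$.
\end{proof}

\section{Lifting frame maps}\label{s:maps}

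\begin{theorem}\label{t:maps}
Let $(L,C)$ and $(M,D)$ be Raney extensions. For a frame map $f:L\to M$, the
following are equivalent.
\begin{enumerate}
\item The map $f$ extends to a morphism $(L,C)\to(M,D)$.
\item $f(\bwe A)=\bwe^Df[A]$ for every $C$-exact $A\se L$.
\item $f^{-1}(F)\in C^*$ for every $F\in D^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Items (1) and (2) are equivalent by Lemma \ref{l:extension}. By Lemma
\ref{l:filters}, item (3) says that, for all $d\in D$ and all $C$-exact $A$,
if $f[A]\se\up^Md$ then $d\leq f(\bwe A)$. This amounts to
$\bwe^Df[A]\leq f(\bwe A)$, and the reverse inequality always holds.
\end{proof}

A frame map is \emph{exact} if it sends exact sets to exact sets and preserves
their meets.

\begin{corollary}
A frame map $f:L\to M$ is exact if and only if there is a frame map
$\Sc(L)\to\Sc(M)$ sending each $\cl(a)$ to $\cl(f(a))$.
\end{corollary}
\begin{proof}
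By Lemma \ref{l:ends}(2), exactness of $f$ is item (2) of Theorem \ref{t:maps}
for $C=\Sc(L)^{op}$ and $D=\Sc(M)^{op}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} I.~Arrieta and A.~L.~Suarez, \emph{The lattice of smooth
sublocales as a Bruns--Lakser completion}, arXiv:2602.15583.

\bibitem{BMP} R.~N.~Ball, M.~A.~Moshier and A.~Pultr, \emph{Exact filters and
joins of closed sublocales}, Appl. Categ. Structures 28 (2020).

\bibitem{BPP} R.~N.~Ball, J.~Picado and A.~Pultr, \emph{Notes on exact meets
and joins}, Appl. Categ. Structures 22 (2014).

\bibitem{BP} R.~N.~Ball and A.~Pultr, \emph{Extending semilattices to frames
using sites and coverages}, Math. Slovaca 64 (2014).

\bibitem{BaP} B.~Banaschewski and A.~Pultr, \emph{Pointfree aspects of the
$T_D$ axiom of classical topology}, Quaest. Math. 33 (2010).

\bibitem{BDRW} G.~Bezhanishvili, F.~Dashiell Jr., A.~Razafindrakoto and
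J.~Walters-Wayland, \emph{Semilattice base hierarchy for frames and its
topological ramifications}, Appl. Categ. Structures 32 (2024).

\bibitem{BH} G.~Bezhanishvili and J.~Harding, \emph{Raney algebras and duality
for $T_0$-spaces}, Appl. Categ. Structures 28 (2020), 963--973.

\bibitem{BL} G.~Bruns and H.~Lakser, \emph{Injective hulls of semilattices},
Canad. Math. Bull. 13 (1970).

\bibitem{GH} M.~Gehrke and J.~Harding, \emph{Bounded lattice expansions},
J. Algebra 238 (2001).

\bibitem{JS} T.~Jakl and A.~L.~Suarez, \emph{Canonical extensions via fitted
sublocales}, arXiv:2404.18325.

\bibitem{johnstone} P.~T.~Johnstone, \emph{Stone Spaces}, Cambridge University
Press, 1982.

\bibitem{MPS} M.~A.~Moshier, A.~Pultr and A.~L.~Suarez, \emph{Exact and
strongly exact filters}, Appl. Categ. Structures 28 (2020).

\bibitem{PP} J.~Picado and A.~Pultr, \emph{Frames and Locales: Topology
without Points}, Birkh\"auser, 2012.

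\bibitem{PPT} J.~Picado, A.~Pultr and A.~Tozzi, \emph{Joins of closed
sublocales}, Houston J. Math. 45 (2019).

\bibitem{PT} H.-E.~Porst and W.~Tholen, \emph{Concrete dualities}, in Category
Theory at Work, Heldermann, 1991.

\bibitem{PS} R.~Prezado and A.~L.~Suarez, \emph{A general framework for the
faithful pointfree representation of $T_0$-spaces}, arXiv:2606.28691.

\bibitem{suarez} A.~L.~Suarez, \emph{Raney extensions: a pointfree theory of
$T_0$ spaces based on canonical extension}, arXiv:2405.02990.

\bibitem{biframes} A.~L.~Suarez, \emph{Strictly zero-dimensional biframes and
Raney extensions}, arXiv:2509.20821.

\end{thebibliography}

\end{document}
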